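\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}
\title{Poisson traces on symplectic quotient singularities and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
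\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\begin{abstract}
We determine the Poisson traces on $V/G$ for every finite abelian group $G$ and every symplectic representation $V$ whose weights are the nontrivial characters of $G$. They are given by modular symbols, that is, by the top cohomology of congruence subgroups of $\GL_n(\ZZ)$. When $G$ has prime order $p$, the obstructions to quantizing a Poisson trace are exactly the weight two cusp forms of level $p$ and the odd cohomological cusp forms on $\GL_3$ of conductor $p$. We deduce that the number of Poisson traces is not bounded by a polynomial in $|G|$, and we list the finite groups for which all Poisson traces quantize in every faithful representation. We also show, for an arbitrary finite group, that zeroth Poisson homology stabilizes to a commutative algebra generated in degree two once each constituent of $V$ has multiplicity at least twice its dimension.
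\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex symplectic vector space and $G<\Sp(V)$ a finite group. A \emph{Poisson trace} on the invariant ring $\cO_V^G$ is a linear functional that vanishes on all Poisson brackets. These functionals form the dual of $\HP_0(\cO_V^G):=\cO_V^G/\{\cO_V^G,\cO_V^G\}$. As in \cite{EGPRS}, it is convenient to work also with $\HP_0(\cO_V^G,\cO_V):=\cO_V/\{\cO_V^G,\cO_V\}$, whose $G$-invariant part is $\HP_0(\cO_V^G)$. Both spaces are graded, and they are finite-dimensional by \cite[\S 7]{BEG}.

The quantum counterparts of these spaces are well understood. Let $\cD$ be the Weyl algebra of $V$, with the Bernstein filtration. By \cite{AFLS} and \cite[Lemma 1.1]{EGPRS}, the space $\HH_0(\cD^G,\cD):=\cD/[\cD^G,\cD]$ satisfies
\begin{equation}\label{e:afls}
\dim \HH_0(\cD^G,\cD)=|\{g\in G: g-1\text{ is invertible}\}|.
\end{equation}
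There is a canonical surjection $\HP_0(\cO_V^G,\cO_V)\onto\gr\HH_0(\cD^G,\cD)$, which on invariants becomes
\begin{equation}\label{e:surj}
\HP_0(\cO_V^G)\onto\gr\HH_0(\cD^G).
\end{equation}
A homogeneous Poisson trace quantizes, in the sense that it is the lowest term of a trace on $\cD^G$, precisely when it vanishes on the kernel of \eqref{e:surj}.

The two basic problems are to compute $\HP_0(\cO_V^G)$ and to understand this kernel; the second goes back to Alev. The kernel is zero for Kleinian singularities \cite{AL}, for their symmetric powers \cite{ESsym}, and for Weyl groups of type $A$, but not for those of type $D$ and large rank \cite{ESweyl}. Etingof, Gong, Pacchiano, Ren and Schedler \cite{EGPRS} made the computation finite for each given group. They also solved both problems for abelian subgroups of $\Sp_4$ and for most complex reflection groups of rank two. In general the dimension of $\HP_0(\cO_V^G)$ has remained unknown (see the introduction to \cite{ESsurv}). To our knowledge, the traces that fail to quantize have had no interpretation.

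The purpose of this paper is to show that the answer to both problems involves automorphic forms. For a first example, let $p\geq5$ be prime, let $\fh$ be the reflection representation of $S_p$, and let $G<\Sp(\fh\oplus\fh^*)$ be generated by a $p$-cycle. We prove that the Hilbert series of $\HP_0(\cO_V^G)$ is
\begin{equation}\label{e:intro}
\underbrace{1+\frac{p-1}{2}\,t^2+\frac{p-3}{2}\,t^4}_{\gr\HH_0(\cD^G)}
\;+\;\underbrace{\dim S_2(\Gamma_1(p))\,t^4+c(p)\,t^6}_{\text{kernel of \eqref{e:surj}}}.
\end{equation}
Here $c(p)$ counts the cuspidal automorphic representations of $\GL_3$ of conductor $p$ that have odd central character and cohomology with trivial coefficients. It is nonzero for infinitely many $p$. The values of the extra quartic traces are periods of weight two cusp forms (Remark \ref{r:periods}).

Our main result, Theorem \ref{t:main}, treats every finite abelian group $G$ and every $V$ whose set of weights consists of all nontrivial characters. For a fixed $G$ this is the typical representation without invariant vectors, and if $V^G\neq0$ there are no traces at all. The theorem expresses $\HP_0(\cO_V^G)$ in degree $2n$ through the top cohomology of congruence subgroups of $\GL_n(\ZZ)$ and $\GL_{n-2}(\ZZ)$. Any general formula for Poisson traces on quotient singularities must therefore compute these cohomology groups.

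We draw two consequences. For complex reflection groups one has $\dim\HP_0(\cO_V^G)<|G|^2$ \cite[\S 2]{EGPRS}; we show that no polynomial bound holds for general groups (Corollary \ref{c:growth}). We also show that \eqref{e:surj} is an isomorphism for all faithful $V$ if and only if $G$ is cyclic of order $1,2,3,4,5$ or $7$ (Corollary \ref{c:alev}).

Several ingredients come from earlier work. Our presentation of $\HP_0$ for abelian groups extends the staircase description of \cite[\S 6]{EGPRS}, and its relations are of the Orlik--Terao type that Proudfoot \cite{Pr} encountered for hypertoric varieties. Stabilization in $V$ was studied for symmetric groups in \cite{Ma,RS}. The spaces of modular symbols that occur here are sums of the spaces $\mathcal M_n^-\otimes\CC$ that Kontsevich, Pestun and Tschinkel \cite{KPT} introduced in equivariant birational geometry and related to arithmetic groups. We use a variant of their comultiplication. The description of these spaces by cusp forms was anticipated there, and at prime level we obtain it by standard methods, as in \cite{LSc}.

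The difficulty in the main theorem is that Poisson brackets impose only the \emph{nondegenerate} Manin relations. Symbols with relations omitted in this way also arise from the restricted Steinberg modules of \cite{Xu,IO}. We determine the effect of the omission through two cubic identities. One rests on the nonvanishing of Dirichlet $L$-values, and the other on a sum of squares similar to Haberland's formula \cite{Ha}.

The paper is organized as follows. In \S\ref{s:algebra} we show that $\HP_0(\cO_V^G,\cO_V)$ is a commutative algebra when $G$ is abelian, and for arbitrary $G$ when the multiplicities in $V$ are large enough. In the same range we find the grading on $\gr\HH_0$, about which \eqref{e:afls} gives no information. Nonabelian reflection groups, in their usual symplectic representations, lie outside this range, and we prove nothing new about them. In \S\ref{s:abelian} we prove the main theorem, and in \S\ref{s:prime} we prove \eqref{e:intro}.

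Throughout, we use the symplectic form $\omega$ to write $\cO_V=\Sym V$, with $\{x,y\}=\omega(x,y)$ for $x,y\in V$. Identities involving $e^x$ are to be read degree by degree. We write $h(-;t)$ for Hilbert series, $e_j$ for the elementary symmetric polynomials, and $\varphi$ for Euler's function.

\section{The algebra structure on $\HP_0(\cO_V^G,\cO_V)$}\label{s:algebra}

Let $S$ be the set of irreducible representations of $G$ that occur in $V$.

\begin{definition}
We call $V$ \emph{large} if each $\rho\in S$ occurs at least $2\dim\rho$ times, and \emph{full} if $S$ is the set of all nontrivial irreducible representations.
\end{definition}

For instance, $\fh\oplus\fh^*$ is large and full when $\fh=\CC[G]/\CC$ is the reduced regular representation.

Let $\fa$ be the intersection of $\mathfrak{sp}(V)$ with the image of $\CC[G]$. It is spanned by the elements $g-g^{-1}$ and depends only on $S$. For $u\in\mathfrak{sp}(V)$, define the Gaussian functional $\langle-\rangle_u$ on $\cO_V$ by $\langle e^x\rangle_u=e^{\omega(ux,x)/2}$. This gives a $G$-equivariant linear map
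\[
w:\cO_V\to\cO_\fa,\qquad w(f)(u)=\langle f\rangle_u,
\]
which kills odd degrees and sends degree $2n$ to degree $n$. Finally, let $C\subset\fa$ be the finite set of Cayley transforms $\frac12(g+1)(g-1)^{-1}$, where $g\in G$ and $g-1$ is invertible. We filter the ring $\cO_C$ of functions on $C$ by polynomial degree.

\begin{theorem}\label{t:algebra}
Suppose that $G$ is abelian or that $V$ is large. Then $J:=w(\{\cO_V^G,\cO_V\})$ is an ideal of $\cO_\fa$ that depends only on $S$. The map $w$ induces isomorphisms
\[
\HP_0(\cO_V^G,\cO_V)\cong\cO_\fa/J,\qquad \gr\HH_0(\cD^G,\cD)\cong\gr\cO_C,
\]
under which the canonical surjection becomes the natural map $\cO_\fa/J\onto\gr\cO_C$.
\end{theorem}

\begin{theorem}\label{t:present}
Suppose that $G$ is abelian, or that $V$ is large and full. Then $G$ acts trivially on $\HP_0(\cO_V^G,\cO_V)$. This space therefore equals $\HP_0(\cO_V^G)$, and it is the commutative algebra with generators $u_\rho$, $\rho\in S$, and relations
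\begin{equation}\label{e:rels}
e_{m-1}(u_{\rho_1},\ldots,u_{\rho_m})=0\quad\text{whenever } m\geq 1 \text{ and }(\rho_1\otimes\cdots\otimes\rho_m)^G\neq0.
\end{equation}
If $V$ is full, the relations with $m=2$ and $m=3$ suffice.
\end{theorem}

The relations with $m=2$ say that $u_{\rho^*}=-u_\rho$. In the proofs we use the identity
\begin{equation}\label{e:elem}
e_{m-1}(z_1,\ldots,z_m)=z_1z_2\,e_{m-3}(z_3,\ldots,z_m)+(z_1+z_2)\,e_{m-2}(z_3,\ldots,z_m).
\end{equation}

\subsection{The case of abelian $G$}
Write characters additively. By \cite[Lemma 6.1]{EGPRS}, $V$ has a symplectic basis $(x_i,y_i)$ of eigenvectors, with weights $(a_i,-a_i)$. Let $\mathfrak t\subset\mathfrak{sp}(V)$ be the diagonal subalgebra, with the eigenvalues $u_i$ on $x_i$ as coordinates. Then $\fa\subset\mathfrak t$ is cut out by the equations $u_i=\pm u_j$ for $a_i=\pm a_j$, where $i=j$ is allowed. Letting $u$ range over $\mathfrak t$ gives a surjection
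\[
\widetilde w:\cO_V\to\cO_{\mathfrak t},\qquad \widetilde w(x^\alpha y^\beta)=\begin{cases}\alpha!\,u^\alpha,&\alpha=\beta,\\0,&\alpha\neq\beta.\end{cases}
\]
Its kernel is $\sum_i\{x_iy_i,\cO_V\}$, which lies in $\{\cO_V^G,\cO_V\}$. With $\epsilon_i$ the standard basis vectors, we have
\[
\{x^\alpha y^\beta,x^\gamma y^\delta\}=\sum_i(\alpha_i\delta_i-\beta_i\gamma_i)\,x^{\alpha+\gamma-\epsilon_i}y^{\beta+\delta-\epsilon_i}.
\]
This is killed by $\widetilde w$ unless $\alpha+\gamma=\beta+\delta=:\mu$, in which case its image is $\mu!\sum_i(\alpha_i-\beta_i)u^{\mu-\epsilon_i}$. For a given $\ell=\alpha-\beta$, the $\mu$ that occur are those with $\mu\geq|\ell|:=(|\ell_i|)_i$. Hence $\widetilde w(\{\cO_V^G,\cO_V\})$ is the ideal generated by the elements
\[
r_\ell=\sum_i\ell_iu^{|\ell|-\epsilon_i},\qquad \ell\neq0,\quad\sum_i\ell_ia_i=0.
\]
Put $m=\sum_i|\ell_i|$. Up to sign, $r_\ell$ is $e_{m-1}$ of the list in which $\operatorname{sgn}(\ell_i)u_i$ appears $|\ell_i|$ times. The $r_\ell$ with $m=2$ are the equations of $\fa$. Every list of weights with sum zero becomes empty or comes from some $\ell$ once pairs $a,-a$ are deleted. By \eqref{e:elem}, inserting such a pair multiplies the relation by $-u_a^2$. Thus $w$ identifies $\HP_0(\cO_V^G,\cO_V)$ with $\cO_\fa/J$, and this algebra is presented by \eqref{e:rels}.

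\subsection{The case of large $V$}
Write $V=\bigoplus_\rho\rho\otimes W_\rho$. The centralizer $Z$ of $G$ in $\Sp(V)$ is a product of general linear, symplectic and orthogonal groups of the spaces $W_\rho$. Its Lie algebra is $\mathfrak z=(\Sym^2V)^G$.

\begin{lemma}\label{l:fft}
The map $w$ is surjective, and its kernel is $\{\mathfrak z,\cO_V\}$.
\end{lemma}
\begin{proof}
Identify a functional $T$ on $\Sym^mV$ with the polynomial $x\mapsto T(x^m)$. Up to a nonzero scalar in each degree, the transpose of $w$ is then the algebra map from $\Sym\fa$ to the $\mathfrak z$-invariant polynomials that sends $u$ to $\omega(ux,x)$. For each factor of $Z$, a point $x$ provides $\dim\rho$ vectors in $W_\rho$, and as many covectors in the general linear case. The functions $\omega(ux,x)$ are the linear combinations of their pairings. Since $\dim W_\rho>\dim\rho$, the first and second fundamental theorems of invariant theory for $\GL$, $\Sp$ and $\SO$ show that the transpose of $w$ is an isomorphism onto the $\mathfrak z$-invariants.
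\end{proof}

It follows that $\HP_0(\cO_V^G,\cO_V)\cong\cO_\fa/J$ as vector spaces. Let us write $J=J(V)$.

\begin{lemma}\label{l:stable}
If $V$ is large and $V'\supseteq V$ is a symplectic representation with the same constituents, then $J(V')=J(V)$.
\end{lemma}
\begin{proof}
For a homogeneous functional $T$ on $\cO_\fa$, consider the polynomial
\[
P_T(x,y)=\sum_{g\in G}T\bigl(w\{e^{gx},e^y\}\bigr)
\]
on $V'\oplus V'$. Then $T$ kills $J(V')$ if and only if $P_T=0$, and $T$ kills $J(V)$ if and only if $P_T$ vanishes on $V\oplus V$. Moreover, $P_T$ is invariant under the centralizer $Z'$ of $G$ in $\Sp(V')$. For generic $(x,y)$, the subrepresentation generated by $x$ and $y$ is nondegenerate and contains each $\rho\in S$ exactly $2\dim\rho$ times. By Witt's theorem, applied in the multiplicity spaces, some element of $Z'$ moves it into $V$. The two conditions on $T$ are therefore equivalent.
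\end{proof}

Two large representations with the same constituents embed in their direct sum, so $J$ depends only on $S$. To see that $J$ is an ideal, take $V'=V\oplus V$. Let $f\in\cO_V^G$ and $f'\in\cO_V$ be polynomials in the first summand, and let $q$ be a polynomial in the second. Then
\[
w(\{f,f'\})\,w(q)=w(\{f,f'q\})\in J(V')=J,
\]
and $w(q)$ is arbitrary by Lemma \ref{l:fft}.

\subsection{Proof of Theorem \ref{t:algebra}}
Only the assertions about $\HH_0$ remain. They follow from the well-known formula for twisted traces on the Weyl algebra (see, e.g., \cite[\S 2.1]{GHRWZ}), which we recall. Identify $\cD$ with $\cO_V$ under the product $e^x*e^y=e^{\omega(x,y)/2}e^{x+y}$. If $u$ is the Cayley transform of $g$, then $u$ commutes with $g$ and $u+\frac12=(u-\frac12)g$. Consequently $\langle e^x*e^y\rangle_u=\langle e^y*e^{gx}\rangle_u$, so $\langle-\rangle_u$ vanishes on $[\cD^G,\cD]$. Thus $w$ induces a surjection $\HH_0(\cD^G,\cD)\onto\cO_C$, which is bijective by \eqref{e:afls}. It matches the filtrations because $w$ is surjective in each degree. \qed

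\subsection{Proof of Theorem \ref{t:present}}
For abelian $G$ we have already obtained \eqref{e:rels}. Let $V$ be large and full. By Lemma \ref{l:stable}, we may replace $V$ by any multiple when producing elements of $J$.

Let $(q_i)$ be a basis of a nontrivial irreducible subrepresentation $\sigma\subseteq\Sym^2V$. Let $(z_i)$ be the dual basis of a copy of $\sigma^*$ in the second summand of $V\oplus V$. Then $\sum_iq_iz_i$ is invariant, and its brackets with linear functions in the second summand span $\sigma$. Hence $J$ contains the ideal of the subspace $\fa^G$, and $G$ acts trivially on $\cO_\fa/J$. An element $u\in\fa^G$ acts on the $\rho$-isotypic component by a scalar $u_\rho$, subject only to $u_{\rho^*}=-u_\rho$.

Define an $\cO_{\fa^G}$-linear automorphism $\nu$ of $\cO_{\fa^G}\otimes\cO_V$ by $\nu(e^x)=e^{x-\omega(ux,x)/2}$. It commutes with $G$. The image of $J$ in $\cO_{\fa^G}$ is therefore generated by the elements $\langle\{\nu f,\nu f'\}\rangle_u$ with $f\in\cO_V^G$ and $f'\in\cO_V$. Now $\langle\{\nu e^x,\nu e^y\}\rangle_u=\omega(x,y)e^{\omega(ux,y)}$. If $x_i$ lies in the $\rho_i$-isotypic component, polarization gives
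\[
\langle\{\nu(x_1\cdots x_m),\nu e^y\}\rangle_u=e_{m-1}(u_{\rho_1},\ldots,u_{\rho_m})\prod_i\omega(x_i,y).
\]
So the image of $J$ is generated by those $e_{m-1}(u_{\rho_1},\ldots,u_{\rho_m})$ for which the product of the corresponding isotypic components contains a nonzero invariant. This requires $(\rho_1\otimes\cdots\otimes\rho_m)^G\neq0$, and that condition is sufficient once all multiplicities are at least $m$. This proves \eqref{e:rels}.

Finally, let $V$ be full, with $G$ abelian or not, and consider a relation with $m\geq4$. Choose an irreducible $\sigma\subseteq\rho_1\otimes\rho_2$ with $(\sigma\otimes\rho_3\otimes\cdots\otimes\rho_m)^G\neq0$. If $\sigma$ is trivial, then $u_{\rho_1}+u_{\rho_2}=0$, and \eqref{e:elem} makes our relation a multiple of the one for $(\rho_3,\ldots,\rho_m)$. Otherwise the relation for $(\rho_1,\rho_2,\sigma^*)$ reads $u_{\rho_1}u_{\rho_2}=u_\sigma(u_{\rho_1}+u_{\rho_2})$, and \eqref{e:elem} makes our relation a multiple of the one for $(\sigma,\rho_3,\ldots,\rho_m)$. We conclude by induction on $m$. \qed

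\section{Abelian groups and modular symbols}\label{s:abelian}

Let $\St_n$ be the Steinberg module of $\GL_n(\QQ)$, that is, the reduced homology in degree $n-2$ of the Tits building, with complex coefficients. For a finite abelian group $A$ and $n\geq1$, define the space of \emph{modular symbols} as the space of coinvariants
\[
M_n(A):=\bigl(\St_n\otimes\det\otimes\,\CC[\Hom(\ZZ^n,A)]\bigr)_{\GL_n(\ZZ)}.
\]
Set $M_0(A)=\CC$, and $M_n(A)=0$ for $n<0$. By Borel--Serre duality \cite{BS},
\[
M_n(A)\cong H^{n(n-1)/2}\bigl(\GL_n(\ZZ);\,{\det}^n\otimes\CC[\Hom(\ZZ^n,A)]\bigr).
\]
This is a sum of top cohomology groups of congruence subgroups, one for each orbit in $\Hom(\ZZ^n,A)$.

For a cyclic group $B$ of order at least three, let $E(B)$ be the vector space spanned by symbols $s_c$, for $c$ a generator of $B$, with the relations $s_{-c}=s_c$ and $\sum_cs_c=0$. Its dimension is $\varphi(|B|)/2-1$.

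\begin{theorem}\label{t:main}
Let $G$ be a finite abelian group with character group $A$, and let $V$ be full. Then $\HP_0(\cO_V^G)$ vanishes in odd degrees, and for every $n\geq0$ there is a natural exact sequence
\[
0\to\bigoplus_BE(B)\otimes M_{n-2}(A/B)\to\HP_0(\cO_V^G)_{2n}\to M_n(A)\to0,
\]
where $B$ ranges over the cyclic subgroups of $A$ of order at least three. In particular, with $m_A(t):=\sum_n\dim M_n(A)\,t^{2n}$,
\[
h(\HP_0(\cO_V^G);t)=m_A(t)+t^4\sum_B\Bigl(\frac{\varphi(|B|)}2-1\Bigr)m_{A/B}(t).
\]
\end{theorem}

\begin{corollary}\label{c:growth}
If $G=(\ZZ/3)^r$ and $V$ is full, then $\dim\HP_0(\cO_V^G)\geq|G|^{(r-1)/2}$. Thus the number of Poisson traces on $V/G$ is not bounded by any polynomial in $|G|$.
\end{corollary}
\begin{proof}
The stabilizer of a surjection $\ZZ^r\to A$ is the principal congruence subgroup of level three in $\SL_r(\ZZ)$. Its coinvariants in $\St_r$ form a summand of $M_r(A)$, and they have dimension $3^{r(r-1)/2}$ by a theorem of Lee and Szczarba \cite{LSz}.
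\end{proof}

By Theorem \ref{t:present}, $\HP_0(\cO_V^G)_{2n}$ is the part of degree $n$ in the commutative algebra $R(A)$ with generators $u_a$, $a\in A$, of degree one and relations
\begin{equation}\label{e:R}
u_{-a}=-u_a,\qquad u_au_b+u_bu_c+u_cu_a=0\quad(a+b+c=0,\ \ a,b,c\neq0).
\end{equation}
Note that $u_0=0$. Let $\delta_a$ be $1$ if $a=0$ and $0$ otherwise. Checking the degenerate cases directly, we find that for \emph{all} $a,b\in A$,
\begin{equation}\label{e:deg}
u_au_b-u_{a+b}(u_a+u_b)=-\delta_au_b^2-\delta_bu_a^2-\delta_{a+b}u_a^2.
\end{equation}
Let $I\subset R(A)$ be the ideal generated by the squares $u_a^2$, and put $M(A):=R(A)/I$. The next lemma is essentially contained in \cite{KPT}.

\begin{lemma}\label{l:byk}
The part of degree $n$ in $M(A)$ is $M_n(A)$.
\end{lemma}
\begin{proof}
By Bykovski\u{\i}'s theorem (\cite{By}, \cite[Theorem B]{CP}), $\St_n$ has the following presentation. The generators are symbols $[v_1,\ldots,v_n]$ indexed by the ordered bases of $\ZZ^n$. They are alternating, they are unchanged under $v_i\mapsto-v_i$, and
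\[
[v_1,v_2,v_3,\ldots]=[v_1,v_1+v_2,v_3,\ldots]+[v_1+v_2,v_2,v_3,\ldots].
\]
The elements $\det(v_1,\ldots,v_n)[v_1,\ldots,v_n]$ of $\St_n\otimes\det$ are thus symmetric and odd in each $v_i$, and they satisfy the same three-term relation. The group $\GL_n(\ZZ)$ permutes them through its simply transitive action on bases. Hence $M_n(A)$ is presented by symbols indexed by $A^n$ that are symmetric, odd in each entry, and subject to the three-term relation. By \eqref{e:deg}, the monomials $u_{a_1}\cdots u_{a_n}$ give the same presentation of $M(A)$ in degree $n$.
\end{proof}

\begin{remark}\label{r:periods}
Let $A=\ZZ/N$, and let $V$ have a symplectic basis $(x_a,y_a)_{a\neq0}$ with $x_a$ of weight $a$. For $f\in S_2(\Gamma_1(N))$, put $\xi(a,b)=\int_{\gamma0}^{\gamma\infty}f(\tau)\,d\tau$, where $\gamma\in\SL_2(\ZZ)$ has bottom row $(a,b)$ modulo $N$. Put $\xi(a,b)=0$ if there is no such $\gamma$. Manin's relations say that $\xi(a,b)=-\xi(b,-a)$, and that $\xi(a,b)+\xi(b,c)+\xi(c,a)=0$ when $a+b+c=0$. So $u_au_b\mapsto\xi(a,b)+\xi(b,a)$ is a functional on $M_2(A)$. The corresponding Poisson trace is
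\[
x_ay_ax_by_b\mapsto\xi(a,b)+\xi(b,a),
\]
extended by zero on all other monomials.
\end{remark}

It remains to determine $I$.

\subsection{Two cubic identities}
Summing \eqref{e:deg} over all $a,b$ in a subgroup $B$, and using $\sum_{a\in B}u_a=0$, gives
\begin{equation}\label{e:squares}
\sum_{a\in B}u_a^2=0.
\end{equation}
Next fix $s\neq0$ and sum \eqref{e:deg} over $a+b=s$, first as it stands and then after multiplying by $u_a$. This gives
\[
\sum_{a+b=s}u_au_b=-2u_s^2,\qquad
\sum_{a+b=s}u_a^2u_b=u_s\sum_{a+b=s}(u_a^2+u_au_b)-u_s^3=-3u_s^3.
\]
For $s=0$ both sums vanish, by \eqref{e:squares} and by oddness. Combining the two formulas, we obtain
\begin{equation}\label{e:conv}
\sum_{a+b+c=s}u_au_bu_c=6u_s^3\qquad\text{for all }s\in A.
\end{equation}

\begin{lemma}\label{l:bern}
In $R(\ZZ/N)$ we have $\sum_{k=1}^{N-1}k\,u_k^3=0$.
\end{lemma}
\begin{proof}
Let $a,b,c$ range over the positive integers with $a+b+c<N$. By symmetry,
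\[
\sum(a+b-2c)u_au_bu_c=0.
\]
None of $a,b,a+b$ is zero modulo $N$, so $u_au_b=u_{a+b}(u_a+u_b)$. Using the symmetry between $a$ and $b$, we get $\sum(a+b-2c)u_au_{a+b}u_c=0$. In the variables $(i,j,k)=(a,a+b,N-c)$, this reads
\[
\sum_{0<i<j<k<N}(j+2k-2N)\,u_iu_ju_k=0.
\]
The substitution $(i,j,k)\mapsto(N-k,N-j,N-i)$ gives the same equation with coefficient $2i+j-N$. Add the two, and write $e_1,e_2$ for the elementary symmetric polynomials in $u_1,\ldots,u_{N-1}$. The result is
\[
0=\sum_{i<j<k}\bigl((2i-N)+(2j-N)+(2k-N)\bigr)u_iu_ju_k=\sum_k(2k-N)\,u_k\,(e_2-e_1u_k+u_k^2).
\]
By oddness, $e_1=0$ and $\sum_ku_k^3=0$. By \eqref{e:squares}, $e_2=0$. The lemma follows.
\end{proof}

\begin{proposition}\label{p:cubes}
For all $a\in A$, we have $u_a^3=0$ in $R(A)$.
\end{proposition}
\begin{proof}
The inclusion of a subgroup $B$ induces an algebra map $R(B)\to R(A)$. So we may take $A=\ZZ/N$ and assume, by induction on $N$, that $u_a^3=0$ unless $a$ is a unit.

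Let $\pi:A\to A'$ be a proper quotient, and put $U_s=\sum_{\pi(a)=s}u_a$ for $s\in A'$. These elements satisfy the relations of $R(A')$: sum \eqref{e:R} over all lifts with sum zero of a given triple. By induction $U_s^3=0$. Applying \eqref{e:conv} in $R(A)$ and in $R(A')$, we get
\begin{equation}\label{e:push}
6\sum_{\pi(a)=s}u_a^3=\sum_{\pi(a+b+c)=s}u_au_bu_c=\sum_{s_1+s_2+s_3=s}U_{s_1}U_{s_2}U_{s_3}=6U_s^3=0.
\end{equation}

Let $\kappa(a)$ be the value on $u_a^3$ of an arbitrary linear functional. The function $\kappa$ is odd and supported on the units, so $\kappa=\sum_\chi\kappa_\chi\chi$, where $\chi$ runs over the odd Dirichlet characters modulo $N$. By \eqref{e:push}, $\kappa_\chi=0$ unless $\chi$ is primitive. Lemma \ref{l:bern}, transported by the automorphisms of $A$, gives $\sum_kk\,\kappa(ak)=0$ for every unit $a$. Hence $\kappa_\chi\sum_{k=1}^{N-1}k\chi(k)=0$ for all $\chi$. For a primitive odd character the sum equals $-NL(0,\chi)$, which is nonzero by Dirichlet's theorem and the functional equation. Thus $\kappa=0$.
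\end{proof}

\begin{proposition}\label{p:triangle}
For all $b,c\in A$, we have $u_bu_cu_{b+c}=0$ and $u_c^2u_{b+c}=u_c^2u_b$ in $R(A)$.
\end{proposition}
\begin{proof}
Multiply \eqref{e:deg} for the pair $(b,c)$ by $u_c$. The right side vanishes by Proposition \ref{p:cubes}, so
\begin{equation}\label{e:shift}
u_c^2u_{b+c}=u_c^2u_b-u_bu_cu_{b+c}.
\end{equation}
It is therefore enough to prove the first identity. Since $R(A)$ is defined over $\QQ$, we may test it against a functional whose values $\phi(a,b,c)$ on the monomials $u_au_bu_c$ are real. The function $\phi$ is symmetric and odd in each variable. Consider the following sums over $(a,b,c)\in A^3$:
\begin{align*}
\Sigma_1&=\sum\phi(a,b,c)\,\phi(a+b,\,c,\,b+c),\\
\Sigma_2&=\sum\phi(a,b,c)\,\phi(a+b+c,\,c,\,b+c),\\
\Sigma_3&=\sum\phi(a,b,c)\,\phi(a+b+c,\,a+b,\,b+c).
\end{align*}
The bijection $(a,b,c)\mapsto(a+b,-b-c,c)$ turns the summand of $\Sigma_2$ into
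\[
\phi(a+b,-b-c,c)\,\phi(a,c,-b),
\]
which is the summand of $\Sigma_1$. The bijection $(a,b,c)\mapsto(-b-c,a+b+c,-a-b)$ turns the summand of $\Sigma_3$ into
\[
\phi(-b-c,a+b+c,-a-b)\,\phi(-b,a,c),
\]
which is its negative. Hence $\Sigma_1=\Sigma_2$ and $\Sigma_3=0$.

Put $\psi(b,c)=\phi(b,b,c)$ and $\theta(b,c)=\phi(b,c,b+c)$. Evaluate $\Sigma_1-\Sigma_2-\Sigma_3$ by \eqref{e:deg} for the pair $(a+b,c)$, multiplied by $u_{b+c}$. The term with $\delta_c$ drops out because $\phi(a,b,0)=0$. We obtain
\[
0=-\sum_{a,b,c}\phi(a,b,c)\,(\delta_{a+b}+\delta_{a+b+c})\,\psi(c,b+c)
=\sum_{b,c}\bigl(\psi(b,c)+\theta(b,c)\bigr)\,\psi(c,b+c).
\]
By \eqref{e:shift}, $\psi(c,b+c)=\psi(c,b)-\theta(b,c)$. Therefore
\[
\sum_{b,c}\theta(b,c)^2=\sum_{b,c}\psi(b,c)\psi(c,b)+\sum_{b,c}\theta(b,c)\bigl(\psi(c,b)-\psi(b,c)\bigr).
\]
The first sum on the right changes sign under $b\mapsto-b$, and the second under $b\leftrightarrow c$. Both vanish, so $\theta=0$.
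\end{proof}

\subsection{Linear relations among the squares}
Let $B$ be cyclic of order at least three. By \eqref{e:squares} and M\"obius inversion over the subgroups of $B$, the sum of $u_c^2$ over the generators $c$ of $B$ is zero. Hence $s_c\mapsto u_c^2$ defines a map $E(B)\to R(B)$. Let $Q(B)$ be the quotient of $R(B)$ by the ideal generated by the $u_a^2$ for which $a$ does not generate $B$.

\begin{lemma}\label{l:indep}
The map $E(B)\to Q(B)$ is injective.
\end{lemma}
\begin{proof}
Let $\psi:B\to\RR$ be even, supported on the generators, and of sum zero. It suffices to find a functional on $R(B)_2$ that sends each $u_a^2$ to $\psi(a)$. Write $c=-a-b$. We look for a function $\phi$ on $B^2$, symmetric and odd in each variable, such that
\begin{equation}\label{e:cobound}
\phi(a,b)+\phi(b,c)+\phi(c,a)=-\delta_a\psi(b)-\delta_b\psi(c)-\delta_c\psi(a).
\end{equation}
Such a $\phi$ respects \eqref{e:R}, and the case $c=0$ gives $\phi(a,a)=\psi(a)$.

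Both sides of \eqref{e:cobound} lie in the Euclidean space of real functions on $B^2$ that are invariant under permutations of $(a,b,c)$ and under simultaneous negation. Let $\lambda$ in this space be orthogonal to all possible left sides, so that $\sum\lambda\phi=0$ for all admissible $\phi$. The function $\phi(a,b)=\lambda(a,b)-\lambda(-a,b)$ is admissible and satisfies $\sum\lambda\phi=\frac12\sum\phi^2$. So $\lambda$ is also invariant under $(a,b)\mapsto(-a,b)$. Together these transformations generate $\GL_2(\ZZ)$, which acts transitively on the generating pairs of $B$. Thus $\lambda(0,b)$ is the same for all generators $b$. The inner product of $\lambda$ with the right side of \eqref{e:cobound} is $-3\sum_b\lambda(0,b)\psi(b)=0$, so \eqref{e:cobound} has a solution.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
By Lemma \ref{l:byk}, we must identify $I$ with $\bigoplus_BE(B)\otimes M(A/B)$, where $E(B)$ has degree two.

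If $2c=0$, then $u_c=0$. Otherwise let $B=\langle c\rangle$, and work modulo the annihilator of $u_c^2$. By Proposition \ref{p:triangle}, $u_b$ then depends only on the class $\bar b\in A/B$. For $b\notin B$, the relation $u_bu_c=u_{b+c}(u_b+u_c)$ becomes $u_b^2=0$. The relations \eqref{e:R} for $A/B$ hold as well, since they lift to $A$. Hence $u_c^2R(A)$ is a cyclic module over $M(A/B)$, and we obtain a surjection
\[
\mu:\bigoplus_BE(B)\otimes M(A/B)\onto I,\qquad s_c\otimes u_{\bar b_1}\cdots u_{\bar b_k}\mapsto u_c^2u_{b_1}\cdots u_{b_k}.
\]

To prove injectivity, define for each $B$ an algebra map
\[
\Delta_B:R(A)\to Q(B)\otimes M(A/B),\qquad
u_a\mapsto\begin{cases}u_a\otimes1,&a\in B,\\1\otimes u_{\bar a},&a\notin B,\end{cases}
\]
modeled on the comultiplication of \cite[\S 5]{KPT}. The quadratic relation \eqref{e:R} is clearly respected if all or none of $a,b,c$ lie in $B$. In the remaining case exactly one of them, say $a$, lies in $B$. Then $\bar c=-\bar b$, and the relation maps to $-1\otimes u_{\bar b}^2=0$. So $\Delta_B$ is well defined.

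The map $\Delta_B$ kills $u_c^2$ unless $c$ generates $B$. Therefore $\Delta_B\mu$ vanishes on every summand other than the one indexed by $B$. On that summand it is the tensor product of the injection of Lemma \ref{l:indep} with the identity of $M(A/B)$. Hence $\mu$ is injective. \qed

\section{The case $G=\ZZ/p$}\label{s:prime}

Let $p\geq5$ be prime, and let $\bbA$ be the ring of ad\`eles of $\QQ$. Define $c(p)$ to be the number of cuspidal automorphic representations $\Pi$ of $\GL_3(\bbA)$ of conductor $p$ whose central character is an odd Dirichlet character and for which $H^*(\mathfrak{sl}_3,\SO_3;\Pi_\infty)\neq0$.

\begin{theorem}\label{t:prime}
If $G=\ZZ/p$ and $V$ is full, then
\begin{align*}
h(\HP_0(\cO_V^G);t)&=1+\frac{p-1}2\,t^2+\frac{p^2-1}{24}\,t^4+c(p)\,t^6,\\
h(\gr\HH_0(\cD^G);t)&=1+\frac{p-1}2\,t^2+\frac{p-3}2\,t^4.
\end{align*}
The kernel of \eqref{e:surj} maps isomorphically onto $M_2(\ZZ/p)\oplus M_3(\ZZ/p)$. These two spaces are dual to spaces of cuspidal cohomology, of dimensions $\dim S_2(\Gamma_1(p))=(p-5)(p-7)/24$ and $c(p)$.
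\end{theorem}

\begin{corollary}\label{c:alev}
Let $G$ be any finite group. The map \eqref{e:surj} is an isomorphism for every faithful symplectic representation $V$ of $G$ if and only if $G$ is cyclic of order $1,2,3,4,5$ or $7$.
\end{corollary}

The sextic term does occur:

\begin{proposition}\label{p:sextic}
Let $p\equiv3\pmod4$, and let $h_p$ be the class number of $\QQ(\sqrt{-p})$. Then $c(p)\geq\frac12(\lfloor p/12\rfloor-h_p)$. In particular, $c(p)>0$ for $p=43$ and for all large $p\equiv3\pmod4$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:prime}}
For $n\geq2$, the nonzero maps $\alpha:\ZZ^n\to\ZZ/p$ form a single $\GL_n(\ZZ)$-orbit. Fix one, with stabilizer $\Gamma$. The zero map contributes nothing to $M_n(\ZZ/p)$, since $u_0=0$. Let $X$ be the symmetric space of $\SL_n(\RR)$ and $\overline X$ its Borel--Serre bordification. The space $\overline X$ is contractible, and its boundary has the homotopy type of the Tits building \cite{BS}. Hence
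\[
M_n(\ZZ/p)^*=\Hom_\Gamma(\St_n,\det)=H_c^{n-1}(\Gamma\backslash X;\det).
\]
Writing $H_!^*$ for the image of $H_c^*$ in $H^*$, we have an exact sequence
\begin{equation}\label{e:les}
H^{n-2}(\Gamma\backslash\partial\overline X;\det)\to M_n(\ZZ/p)^*\to H_!^{n-1}(\Gamma\backslash X;\det)\to0.
\end{equation}

\begin{lemma}\label{l:boundary}
For $n=2,3,4$, the first term of \eqref{e:les} vanishes.
\end{lemma}
\begin{proof}
Consider a flag of direct summands $0=L_0\subsetneq\cdots\subsetneq L_k=\ZZ^n$ with $k\geq2$, and let $\Gamma_P$ be its stabilizer in $\Gamma$. By the spectral sequence for the action on the building, it suffices to show that $H^{n-k}(\Gamma_P;\det)=0$ for every such flag.

Let $j$ be minimal with $\alpha(L_j)\neq0$. Since $\alpha(L_j)=\ZZ/p$, we can split the flag as $\ZZ^n=\bigoplus_i\Lambda_i$ with $\alpha(\Lambda_i)=0$ for $i\neq j$. The image of $\Gamma_P$ in the Levi quotient is then
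\begin{equation}\label{e:levi}
\Gamma_L=\operatorname{Stab}(\alpha|_{\Lambda_j})\times\prod_{i\neq j}\GL(\Lambda_i).
\end{equation}
Each factor has finite index in its general linear group, and at least one factor is the whole group. Each factor of rank at least two contains an element of determinant $-1$. Let $\fn$ be the complex Lie algebra of the unipotent radical. By the Hochschild--Serre spectral sequence and Nomizu's theorem, it suffices to show that
\[
H^r(\Gamma_L;H^q(\fn)\otimes\det)=0\qquad\text{for }r+q=n-k\leq2.
\]

If $q=0$, this follows from the K\"unneth formula. Indeed, for $m\leq3$ the group $\SL_m(\ZZ)$ is rationally acyclic \cite{So}, so $H^*(\GL_m(\ZZ);\det)=0$.

If $(r,q)=(0,1)$, there is a factor of rank two. Under it, $H^1(\fn)=(\fn/[\fn,\fn])^*$ is a sum of trivial, standard and dual standard representations. None of these has invariants after twisting by $\det$.

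In the remaining cases $n=4$, $k=2$, and $\fn=\Hom(\Lambda_2,\Lambda_1)\otimes\CC$ is abelian. If $(r,q)=(0,2)$, we use Zariski density and the fact that $\bigwedge^2\fn^*$ has no invariants under $\SL_3$ or $\SL_2\times\SL_2$, respectively. Let $(r,q)=(1,1)$. If the ranks are $2$ and $2$, then $-1$ in the full factor $\GL_2(\ZZ)$ is central and acts by $-1$ on the coefficients, so the cohomology vanishes. If the ranks are $1$ and $3$, we use that a subgroup of finite index in $\SL_3(\ZZ)$ has no first cohomology with coefficients in an algebraic representation \cite[\S 16]{BMS}.
\end{proof}

\begin{lemma}\label{l:interior}
For $n=2,3,4$, the last term of \eqref{e:les} is cuspidal. Its dimension is $(p-5)(p-7)/24$, $c(p)$ and $0$, respectively.
\end{lemma}
\begin{proof}
For $n=2$ it is the $(-1)$-eigenspace of an antiholomorphic involution on $H^1(X_1(p);\CC)$. Its dimension is therefore the genus of $X_1(p)$.

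For $n=3,4$, let $K<\GL_n(\widehat\ZZ)$ be the stabilizer of $\alpha$. We use three standard facts.
\begin{enumerate}
\item The space $H_!^*$ is contained in the image of
$\bigoplus_\Pi H^*(\mathfrak{sl}_n,\SO_n;\Pi_\infty)^-\otimes\Pi_f^K$.
Here $\Pi$ runs over the discrete spectrum of $\GL_n(\QQ)\RR_{>0}\backslash\GL_n(\bbA)$, and the minus sign denotes the sign eigenspace of $\mathsf O_n/\SO_n$. The cuspidal part of the sum injects into $H_!^*$ (\cite{BG}, \cite[Chapter 3]{HR}).
\item A noncuspidal $\Pi$ is a character, or else $n=4$ and $\Pi$ is a quotient of the representation induced from $\sigma|\det|^{1/2}\otimes\sigma|\det|^{-1/2}$, with $\sigma$ a unitary cuspidal representation of $\GL_2(\bbA)$ \cite{MW}.
\item If $\Pi$ is cuspidal, the cohomology of $\Pi_\infty$ lies in degrees $4$ and $5$ when $n=4$. When $n=3$, it is either zero or one-dimensional in each of the degrees $2$ and $3$ \cite[Lemme 3.14]{Cl}.
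\end{enumerate}
A character has the cohomology of $\mathsf{SU}_n/\SO_n$. This lies in degrees $0,5$ for $n=3$ and in degrees $0,4,5,9$ for $n=4$, so characters do not contribute in degree $n-1$.

For $n=3$ only cusp forms remain. Since $\mathsf O_3=\SO_3\times\{\pm1\}$, the sign condition says that the central character is odd, and in particular ramified. By \cite{JPSS}, $\Pi_f^K$ is then nonzero exactly when $\Pi$ has conductor $p$, in which case it is one-dimensional. Multiplicity one gives the dimension $c(p)$.

For $n=4$ we must exclude the representations in (2) attached to $\sigma$. Suppose one of them contributes. Then $\sigma$ is unramified at all primes other than $p$, and the induced representation at $p$ has a vector fixed by $K_p$. By the Iwasawa decomposition, $\sigma_p\otimes\sigma_p$ has a vector fixed by the Levi image of the stabilizer in $K_p$ of some rank two summand of $\ZZ_p^4$. As in \eqref{e:levi}, this image contains a full factor $\GL_2(\ZZ_p)$. So $\sigma$ has level one, and $-1$ acts trivially on $\sigma_\infty$.

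On the other hand, by Wigner's lemma $\Pi_\infty$ has infinitesimal character $(\frac32,\frac12,-\frac12,-\frac32)$. Hence $\sigma_\infty$ has infinitesimal character $(1,-1)$. The only irreducible unitary representations of $\SL_2(\RR)$ with this infinitesimal character are the discrete series of weight $\pm3$, on which $-1$ acts by $-1$. This is a contradiction.
\end{proof}

The two lemmas give the stated descriptions of $M_2(\ZZ/p)$ and $M_3(\ZZ/p)$, and they show that $M_4(\ZZ/p)=0$. Since $M(\ZZ/p)$ is generated in degree one, $M_n(\ZZ/p)=0$ for all $n\geq4$. By Theorem \ref{t:main}, $I=E(\ZZ/p)$ has dimension $(p-3)/2$. This proves the first formula of the theorem.

For the rest we use Theorem \ref{t:algebra}. The set $C$ is indexed by $k\in(\ZZ/p)^\times$, and $u_a$ restricts to the function $\frac1{2i}\cot(\pi ak/p)$. For odd and even Dirichlet characters $\chi$ modulo $p$, respectively,
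\[
\sum_k\chi(k)\cot\frac{\pi k}p=\frac{2p}\pi L(1,\chi)\neq0,\qquad
\sum_k\chi(k)\csc^2\frac{\pi k}p=\frac{2p^2}{\pi^2}L(2,\chi)\neq0.
\]
So the $u_a$ span the odd functions on $C$, and the $u_a^2-\frac14$ span the even ones. Thus the subspace $\CC\oplus R(\ZZ/p)_1\oplus I$ surjects onto $\gr\cO_C$. Both spaces have dimension $p-1$, so this subspace is a complement to the kernel of \eqref{e:surj}. The remaining assertions follow. \qed

\subsection{Proof of Corollary \ref{c:alev}}
For necessity, take $V=\fh\oplus\fh^*$ with $\fh=\CC[G]/\CC$. If $G$ is not cyclic, every element fixes a nonzero vector, so $\HH_0(\cD^G)=0$. But evaluation at the origin is a nonzero Poisson trace, since $V^G=0$.

If $G$ is cyclic of order $N\geq3$, then $\dim\HH_0(\cD^G)=\varphi(N)$. The terms $M_0$, $M_1$ and $E(\ZZ/N)$ of Theorem \ref{t:main} give
\[
\dim\HP_0(\cO_V^G)\geq\lfloor(N-1)/2\rfloor+\varphi(N)/2.
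\]
This exceeds $\varphi(N)$ unless every element of order greater than two generates $G$, that is, unless $N$ is prime or $N=4$. Theorem \ref{t:prime} excludes the primes $N\geq11$.

For sufficiency, we may assume $V^G=0$, since otherwise both sides vanish. It is enough to show that the algebra of Theorem \ref{t:present} has dimension at most \eqref{e:afls}. If $S=\{\pm a\}$, the relation $u_a^{N-1}=0$ gives the required bound $N-1$. If $V$ is full and $N=4$, the relations $u_2=0$ and $u_1^2=0$ give the bound $2$. If $V$ is full and $N=5$ or $7$, Theorem \ref{t:prime} applies; here $M_2=0$, and hence $M_3=0$. The only other case is $N=7$ and $S=\{\pm a,\pm2a\}$. The lists $(a,a,-2a)$ and $(a,2a,2a,2a)$ give the coprime relations $u_a(u_a-2u_{2a})$ and $u_{2a}^2(u_{2a}+3u_a)$, so the dimension is at most $6$. \qed

\subsection{Proof of Proposition \ref{p:sextic}}
Let $D$ be the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$, and let $\mathcal R$ be a maximal order. Since $4\mid p+1$, there is a character $\eta$ of order four of $\FF_{p^2}^\times/\FF_p^\times$. View it as a character of $\widehat{\mathcal R}^\times$, and consider the functions on $D^\times\backslash\widehat D^\times$ that transform by $\eta$.

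The dimension of this space is the number of ideal classes whose unit group is killed by $\eta$. By Eichler's class number formula there are at least $\lfloor p/12\rfloor+1$ classes. One has a unit group of order four. The others have unit groups of order two or six, which $\eta$ kills. By the Jacquet--Langlands correspondence and multiplicity one, we obtain at least $\lfloor p/12\rfloor$ newforms $f\in S_2(\Gamma_0(p^2))$ that are supercuspidal at $p$, with inertia acting by $\eta\oplus\eta^{-1}$.

If such an $f$ has complex multiplication, it comes from a Hecke character of $\QQ(\sqrt{-p})$ of conductor $(\sqrt{-p})$. The infinity type of this character and its restriction to the local units are determined by the weight and the nebentypus. So there are at most $h_p$ such forms.

For the other $f$, let $\pi_f$ be the associated unitary automorphic representation, and let $\chi$ be the quadratic character modulo $p$, which is odd. By \cite{GJ}, $\Pi=\Sym^2(\pi_f)\otimes\chi$ is cuspidal. It has central character $\chi$, and it has cohomology with trivial coefficients because $f$ has weight two. On inertia at $p$ we have $\eta^2=\chi$. So the parameter of $\Pi_p$ has trivial monodromy and restricts to $1\oplus\chi\oplus1$, and $\Pi$ has conductor $p$.

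By \cite[Theorem 4.1.2]{Ra}, $\Pi$ determines $f$ up to twist. The twisting character must be quadratic and unramified outside $p$, so at most two forms give the same $\Pi$. This proves the inequality. The last assertion follows from $h_{43}=1$ and $h_p=O(\sqrt p\log p)$. \qed

\end{document}
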